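\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\CCech}{\v{C}ech\ }
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\hMap}{hMap}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Good covers and topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every topological manifold of dimension $n\neq 4$,
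triangulable or not, has arbitrarily fine open covers whose nonempty
finite intersections are all homeomorphic to $\R^n$. More strongly,
such a manifold has a basis of copies of $\R^n$ which is closed under
nonempty finite intersections. The same method gives good covers of
all CW-complexes. In dimension four we obtain partial results,
including the simply connected case; the general closed case remains
open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An open cover is called \emph{good} if every nonempty finite
intersection of its members is contractible. Such covers reduce many
global questions to combinatorics. The nerve of a good cover of a
paracompact space has the homotopy type of the space, and the \CCech
cochains of that one cover compute cohomology with any locally
constant coefficients. Weil's proof of the de Rham theorem \cite{We}
works this way, as does much of the book of Bott and Tu \cite{BT}.

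There are two classical sources of good covers. On a smooth manifold
one takes small geodesically convex sets \cite{Wh}, and on a simplicial
complex one takes the open stars of the vertices. More recently
Mitsuishi and Yamaguchi \cite{MY} extended the convexity method to
Alexandrov spaces. A topological manifold comes with none of these
structures. Indeed, by the work of Manolescu \cite{Ma}, which builds on
\cite{GS,Mat}, there are closed manifolds in every dimension $n\geq 5$
that are not homeomorphic to any simplicial complex. Whether every
topological manifold has a good cover has been an open problem; see
\cite{MO,nL}. We solve it in all dimensions other than four.

\medskip

The difficulty is easy to describe. A manifold is covered by copies of
$\R^n$, but two of these may meet in a very complicated open set. One
can cover each double intersection by smaller copies of $\R^n$, do the
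same for the resulting triple intersections, and continue. The outcome
is a \emph{hypercover}. Dugger, Hollander and Isaksen \cite{DHI} showed
that hypercovers govern the local homotopy theory of simplicial
presheaves, and for many purposes a hypercover by contractible sets is
an adequate substitute for a good cover \cite{DI}. In this language the
problem asks whether the process can be made to stop before any
intersection has been refined.

\begin{thm}
\label{th:cover}
Let $M$ be a topological manifold without boundary, of dimension
$n\neq 4$. Every open cover of $M$ has a locally finite open refinement
in which every nonempty finite intersection is homeomorphic to $\R^n$.
\end{thm}

The small convex sets of a Riemannian manifold do more than form one
good cover: they exist at every scale, and those of different scales
meet each other well. This stronger property also holds topologically.

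\begin{thm}
\label{th:basis}
Let $M$ be as in Theorem~\ref{th:cover}. Then $M$ has a countable
basis $\cB$ such that
\begin{enumerate}[(1)]
\item every member of $\cB$ is homeomorphic to $\R^n$, and
\item the intersection of two members of $\cB$ is empty or belongs to
$\cB$.
\end{enumerate}
\end{thm}

The construction places no conditions on the maps by which the pieces
of a space are attached, and so it applies outside the setting of
manifolds. For finite complexes the existence of a good cover is
sometimes quoted as folklore (see \cite{nL}).

\begin{thm}
\label{th:cw}
Every open cover of a CW-complex has a good refinement. A locally
finite CW-complex has a basis of contractible open sets which is closed
under nonempty finite intersections.
\end{thm}

We do not settle the problem in dimension four. The appendix shows that
a closed connected $4$-manifold has a good cover if it is simply
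connected, and that it always acquires one after connected sum with
enough copies of $S^2\times S^2$. It also shows that every $4$-manifold
has a hypercover by copies of $\R^4$ in which only the double
intersections are refined.

\medskip

Our argument resembles the method of \cite[Section 5]{DHI}. There a
lifting problem is solved one cell at a time, and whenever the next
step is obstructed one passes to a finer cover on which the obstruction
disappears. We run our induction over the handles of $M$ instead of
over the levels of a simplicial object. Two observations make it work.
\begin{enumerate}[(i)]
\item An attaching map may be wild with respect to the open sets
already chosen, but it lifts through those sets after its domain is
covered finely enough. The domain is a standard manifold, so it has
fine good covers.
\item The old open sets never have to be refined. They can be extended
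into the new handle along collar lines, and this does not change the
topology of their intersections.
\end{enumerate}
All of the refining is therefore done in simplicial degree zero. To
obtain a basis we taper the extensions in (ii), so that inside the new
handle they have smooth boundaries, and we then choose the fine cover
of the handle to be convex for a connection adapted to those
boundaries.

The only deep result used for the theorems above is the existence of
topological handle decompositions, due to Kirby and Siebenmann
\cite{KS} and to Quinn \cite{Q}. Thickening open sets along radial
lines is borrowed from the usual proof that CW-complexes are locally
contractible \cite[Appendix]{Ha}, and making a hypersurface totally
geodesic is a standard device in differential geometry.

\subsection{Organization of the paper}\mbox{}\par
Section~\ref{se:back} collects definitions and quoted results.
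Section~\ref{se:lift} carries out the lifting argument. It gives a
gluing theorem which needs no smooth structure on either piece, and a
short proof that compact manifolds of dimension $n\neq4$ have good
covers. Section~\ref{se:convex} constructs convex sets adapted to a
family of hypersurfaces, and Section~\ref{se:basis} uses them to prove
the three theorems in full. Two applications appear in
Section~\ref{se:app}. The appendix treats dimension four.

\subsection{Notation and Terminology}\mbox{}\par
Manifolds are Hausdorff and second countable, and are topological
unless they are called smooth. If $N$ is a manifold with boundary then
$\Int N$ means $N\setminus\partial N$. We apply this to open subsets of
$N$ as well, so that $\Int U=U\setminus\partial N$. The closed and open
unit balls of $\R^k$ are $D^k$ and $B^k$, and $S^{-1}$ is empty.

Families of sets are indexed, and repetitions are allowed. Given a
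family $\{U_i\}$ and a finite set of indices $I$, we write
$U_I=\bigcap_{i\in I}U_i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background on covers and handles}
\label{se:back}

Our inductions pass through manifolds with boundary, so the basic
definition is phrased to include them.

\begin{defn}
A family $\{U_i\}$ of open subsets of a space is \dfn{good} if $U_I$ is
empty or contractible for every nonempty finite $I$. A family of open
subsets of an $n$-manifold with boundary is \dfn{Euclidean} if, for
every such $I$, either $U_I$ is empty or $\Int U_I$ is homeomorphic to
$\R^n$.
\end{defn}

A manifold is homotopy equivalent to its interior, so Euclidean
families are good.

\subsection{Blocks and handle decompositions}\mbox{}\par
A \dfn{block} is a space $E=D^k\times D^l$, and its \dfn{base} is
$Y=S^{k-1}\times D^l$. A point $(x,w)$ of $E$ with $x\neq0$ has
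\dfn{radial coordinates}
\[ y=(x/|x|,w)\in Y, \qquad t=1-|x|\in[0,1). \]
The base is the set where $t=0$. When $l=0$ a block is a cell, and its
base is the boundary sphere.

A \dfn{handle decomposition} of an $n$-manifold $M$ is a finite or
infinite sequence $\emptyset=M_0\subseteq M_1\subseteq\cdots$ of compact
$n$-manifolds with union $M$, having the following properties. Each
$M_m$ is obtained from $M_{m-1}$ by attaching one block with $k+l=n$
along an embedding $Y\to\partial M_{m-1}$, and the blocks form a locally
finite family in $M$. We then have
\begin{equation}
\label{eq:int}
 \Int M_m=\Int M_{m-1}\cup (D^k\times B^l).
\end{equation}

\begin{thm}[Kirby--Siebenmann, Quinn]
\label{th:handles}
Every manifold without boundary of dimension $n\neq4$ has a handle
decomposition.
\end{thm}

For $n\geq6$ this is \cite[Essay III, Thm.~2.1]{KS}, and for $n=5$ it is
\cite[Thm.~2.3.1]{Q}; see also \cite[Ch.~9]{FQ}. Manifolds of dimension
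at most three are smoothable, and a smooth manifold of any dimension
has a handle decomposition by Morse theory.

The next lemma is what lets us control homeomorphism types as well as
homotopy types.

\begin{lemma}
\label{le:collar}
Let $L$ be a manifold with boundary, not necessarily compact, and let
$\varphi\colon\partial L\to(0,\infty)$ be continuous. The space
obtained by attaching
\[ \{(y,t)\in\partial L\times\R : 0\leq t<\varphi(y)\} \]
to $L$ along $t=0$ is homeomorphic to $\Int L$.
\end{lemma}

\begin{proof}
Rescaling $t$ reduces us to the case $\varphi=1$. By the collar theorem
\cite{Br}, the manifold $L\cup(\partial L\times[0,1])$ is homeomorphic
to $L$. The space in question is its interior.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Good covers and lifting problems}
\label{se:lift}

Let $f\colon Y\to A$ be a continuous map and let $\{U_a\}$ be an open
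cover of $A$. Usually $f$ does not lift to $\coprod_a U_a$. It does lift
over any sufficiently fine cover $\{O_v\}$ of $Y$, which means that
there are indices $a(v)$ with $f(O_v)\subseteq U_{a(v)}$. In this
section we use such local liftings to cover a mapping cylinder. No
hypothesis is made on the sets $f^{-1}(U_a)$.

Consider maps $f\colon Y\to A$ and $g\colon Y\to A'$, and form the
double mapping cylinder
\[ Z=A\cup_f (Y\times[0,3])\cup_g A'. \]
Let $\{U_a\}$, $\{U'_b\}$ and $\{O_v\}$ be open covers of $A$, $A'$ and
$Y$, and suppose we are given indices $a(v)$ and $b(v)$ with
$f(O_v)\subseteq U_{a(v)}$ and $g(O_v)\subseteq U'_{b(v)}$. Define
\begin{align*}
P_a&=U_a\cup \bigl(f^{-1}(U_a)\times[0,1)\bigr), &
Q_v&=P_{a(v)}\cup \bigl(O_v\times[0,2)\bigr),\\
P'_b&=U'_b\cup \bigl(g^{-1}(U'_b)\times(2,3]\bigr), &
Q'_v&=P'_{b(v)}\cup \bigl(O_v\times(1,3]\bigr).
\end{align*}
These sets form an open cover of $Z$, which we call the \dfn{glued
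cover}. Its important feature is that $Q_v$ contains the whole of
$P_{a(v)}$.

\begin{prop}\mbox{}\par
\label{pr:glue}
\begin{enumerate}[(a)]
\item If the three given covers are good, so is the glued cover.
\item Suppose that $A$ and $A'$ are $n$-manifolds, that $Y$ is a compact
$(n-1)$-manifold, and that $f$ and $g$ are embeddings into $\partial A$
and $\partial A'$. Put
\[ Z^\circ=\Int A\cup(\Int Y\times[0,3])\cup\Int A'. \]
If the three given covers are Euclidean, then every nonempty finite
intersection in the glued cover meets $Z^\circ$ in a copy of $\R^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a nonempty finite intersection. Write $t$ for the cylinder
coordinate, extended by $0$ on $A$ and by $3$ on $A'$.

Suppose first that both primed and unprimed sets occur. Unprimed sets
lie in $\{t<2\}$ and primed sets lie in $\{t>1\}$, so $S$ lies in
$\{1<t<2\}$. Hence no $P_a$ or $P'_b$ occurs, and
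$S=O_\sigma\times(1,2)$ for a nonempty finite set $\sigma$. Both
assertions are clear in this case.

By symmetry it remains to treat the intersection of the $P_a$ for
$a\in I$ and the $Q_v$ for $v\in\sigma$, where one of $I$ and $\sigma$
may be empty. Let $J=I\cup a(\sigma)$. Because
$O_v\times[0,1)\subseteq P_{a(v)}$, the part of $S$ on which $t<1$ is
\[ P_J=U_J\cup\bigl(f^{-1}(U_J)\times[0,1)\bigr). \]
If $I$ is nonempty then $S=P_J$. If $I$ is empty then
$S=P_J\cup(O_\sigma\times[1,2))$, and $O_\sigma\subseteq f^{-1}(U_J)$.
In either case, decreasing $t$ gives a deformation retraction of $S$
onto $U_J$. This proves (a).

For (b), put $O=f^{-1}(U_J)\cap\Int Y$. By invariance of domain $f(O)$
is open in $\partial A$, so $L=\Int U_J\cup f(O)$ is a manifold with
boundary $f(O)$. Lemma~\ref{le:collar} gives
\[ P_J\cap Z^\circ=L\cup(O\times[0,1))\cong\Int U_J\cong\R^n. \]
This finishes the case where $I$ is nonempty. If $I$ is empty, then
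\[ L'=(P_J\cap Z^\circ)\cup(\Int O_\sigma\times\{1\}) \]
is an open subset of the manifold $L\cup(O\times[0,1])$. Its boundary is
$\Int O_\sigma\times\{1\}$ and its interior is $P_J\cap Z^\circ$. The set
$S\cap Z^\circ$ is obtained from $L'$ by attaching the collar
$\Int O_\sigma\times[1,2)$, so Lemma~\ref{le:collar} applies a second
time.
\end{proof}

\begin{cor}
\label{co:compact}
A compact manifold with a handle decomposition has a finite Euclidean
cover. In particular, so does every closed manifold of dimension
$n\neq4$.
\end{cor}

\begin{proof}
Assume that $M_{m-1}$ has a finite Euclidean cover, and let
$D^k\times D^l$ be the next block. Then $M_m$ is a double mapping
cylinder, with $A=M_{m-1}$ and $A'=\frac12D^k\times D^l$, and with the
region $|x|\geq\frac12$ as the cylinder. Cover $A'$ by the single set
$A'$.

The base $S^{k-1}\times D^l$ has arbitrarily fine finite Euclidean
covers. To obtain one, take products of small spherical caps with sets
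of the form $D^l\cap C$, where $C$ is a small open ball in $\R^l$. The
attaching map lifts over such a cover once it is fine enough. By
(\ref{eq:int}) we have $Z^\circ=\Int M_m$, so
Proposition~\ref{pr:glue}(b) says that the glued cover is Euclidean.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convex sets adapted to hypersurfaces}
\label{se:convex}

The sets $P_a$ of the last section may have wild frontiers, and small
sets which cross those frontiers need not meet them well. A basis must
contain small sets everywhere, so we will replace the $P_a$ by sets with
smooth frontiers. This section supplies the small sets.

\medskip

Let $Z$ be a smooth $d$-manifold without boundary. A \dfn{domain} in $Z$
is the interior $G$ of a smooth codimension-zero submanifold with
boundary which is closed as a subset of $Z$. We write $\partial G$ for
the boundary of that submanifold. A family of domains $\{G_j\}$ is
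\dfn{transverse} if the hypersurfaces $\partial G_j$ form a locally
finite family, and if at each point the conormal lines of those which
pass through it are linearly independent.

\begin{prop}
\label{pr:convex}
Let $\{G_j\}$ be a transverse family of domains in $Z$. Then $Z$ has a
countable basis $\cV$ such that every set
\[ V_1\cap\cdots\cap V_r\cap G_{j_1}\cap\cdots\cap G_{j_s}
   \qquad (V_i\in\cV,\ r\geq1,\ s\geq0) \]
is empty or homeomorphic to $\R^d$.
\end{prop}

The members of $\cV$ will be convex for the connection given by the
following lemma.

\begin{lemma}
\label{le:connection}
There is a torsion-free connection on $Z$ which restricts to a
connection on every $\partial G_j$. Geodesics of $\partial G_j$ are then
geodesics of $Z$, and a geodesic of $Z$ which is tangent to
$\partial G_j$ at one point lies entirely in $\partial G_j$.
\end{lemma}

\begin{proof}
By transversality, $Z$ is covered by charts in which each
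$\partial G_j$ is either absent or a coordinate hyperplane. Take the
flat connection in each chart and combine these by a partition of
unity. If two vector fields $\xi$ and $\eta$ are tangent to
$\partial G_j$, then $\nabla_\xi\eta$ is tangent to $\partial G_j$ for
each of the flat connections, and hence for their combination. This
gives the restricted connection and the first assertion about
geodesics.

The set of times at which a geodesic of $Z$ lies on $\partial G_j$ and
is tangent to it is closed, because $\partial G_j$ is closed in $Z$. It
is open by the uniqueness of geodesics with given initial data. The
second assertion follows.
\end{proof}

Given a connection, call an open set $C$ \dfn{convex} if for every
$p\in C$ the map $\exp_p$ carries some star-shaped open neighborhood of
$0$ diffeomorphically onto $C$. Any two points of $C$ are then joined by
exactly one geodesic $[0,1]\to C$. Whitehead's theorem says that every
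point has arbitrarily small convex neighborhoods \cite{Wh},
\cite[Ch.~I, Thm.~6.2]{He}.

\begin{proof}[Proof of Proposition~\ref{pr:convex}]
Use the connection of Lemma~\ref{le:connection}. For each $z\in Z$
choose a convex neighborhood $C_z$ which meets only those
$\partial G_j$ that contain $z$. For each of these finitely many $j$,
choose a convex neighborhood $C_{z,j}$ of $z$ in the manifold
$\partial G_j$, with $C_{z,j}\subseteq C_z$. Finally choose an open
neighborhood $N_z\subseteq C_z$ of $z$ such that
$N_z\cap\partial G_j\subseteq C_{z,j}$ for all these $j$.

We claim that a geodesic $\gamma\colon[0,1]\to N_z$ with both endpoints
in $G_j$ lies in $G_j$. Suppose not. Then $\gamma$ meets $\partial G_j$,
and by Lemma~\ref{le:connection} it is nowhere tangent to it. So it
leaves the closure of $G_j$ and later returns, meeting $\partial G_j$ at
two times $s<s'$. The points $\gamma(s)$ and $\gamma(s')$ are joined by a
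geodesic in $C_{z,j}$. By uniqueness of geodesics in $C_z$, this is a
reparametrization of $\gamma|_{[s,s']}$. Thus $\gamma$ is tangent to
$\partial G_j$, which is a contradiction.

By paracompactness there is an open cover $\cN$ of $Z$ such that, for
each point $p$, the union of the members of $\cN$ containing $p$ lies in
a single $N_z$. Let $\cV$ be a countable basis of convex sets, each
contained in a member of $\cN$.

Let $S$ be an intersection as in the statement, and fix $p\in S$. The
sets $V_1,\dots,V_r$ all lie in one $N_z$. For $q\in S$, each $V_i$
contains a geodesic from $p$ to $q$, and these coincide because they lie
in $C_z$. By the claim, this common geodesic lies in
$G_{j_1},\dots,G_{j_s}$ as well. It therefore lies in $S$. So in the
normal coordinates on $V_1$ centered at $p$, the set $S$ is open and
star-shaped. It is classical that such a set is homeomorphic to $\R^d$.
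\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Good bases}
\label{se:basis}

We now prove the theorems of the introduction. The induction step takes
place inside a single block. Countably many arbitrary open subsets of
the base are extended inward, with heights tending to zero. Away from
the base the extensions then form a locally finite family, and they can
be put in general position.

\begin{lemma}
\label{le:block}
Let $E=D^k\times D^l$ be a block with base $Y$. Let $O_1,O_2,\dots$ be
open subsets of $Y$, and let $W_i$ be an open subset of $E$ containing
$O_i$. There are continuous functions
$\varphi_i\colon Y\to[0,\frac12]$ and a countable basis $\cV_E$ of
$E\setminus Y$ with the following properties, where in radial
coordinates
\[ R_i=\{(y,t): 0\leq t<\varphi_i(y)\}. \]
\begin{enumerate}[(i)]
\item $\varphi_i$ is positive exactly on $O_i$, and $R_i\subseteq W_i$.
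\item If $S$ is a nonempty intersection of finitely many sets $R_i$ and
finitely many members of $\cV_E$, with at least one of the latter, then
$\Int S\cong\R^{k+l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=B^k\times\R^l$ and $Y^+=S^{k-1}\times\R^l$. Radial coordinates
identify the part of $Z$ where $x\neq0$ with $Y^+\times(0,1)$.

Fix $i$. Choose smooth compactly supported functions
$\beta_m\colon Y^+\to[0,1]$, for $m\geq1$, such that the sets
$K_m=Y\cap\operatorname{supp}\beta_m$ lie in $O_i$ and the sets
$\{\beta_m>0\}$ cover $O_i$. Since $K_m$ is compact, there is an
$\epsilon_m\in(0,2^{-i}]$ with $K_m\times[0,\epsilon_m]\subseteq W_i$.
Choose $c_m\in(0,2^{-m}\epsilon_m]$ decreasing so rapidly that
$\psi_i=\sum_m c_m\beta_m$ is smooth. Then $\psi_i\leq2^{-i}$, and
$\psi_i|_Y$ is positive exactly on $O_i$. For $y\in O_i$ we have
\[ \psi_i(y)\leq\sup\{\epsilon_m : y\in K_m\}, \]
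so $(y,t)\in W_i$ whenever $0\leq t<\psi_i(y)$. Thus (i) holds for
$\varphi_i=\lambda_i\psi_i|_Y$, whatever constants
$\lambda_i\in(\frac12,1)$ we choose.

Define subsets of $Z$ by
\[ G_0=B^k\times B^l, \qquad
   G_i=\{(y,t)\in Y^+\times(0,1): t<\lambda_i\psi_i(y)\}
   \quad (i\geq1). \]
These are domains. For $i\geq1$ this is because $t-\lambda_i\psi_i(y)$
has nonzero derivative in the $t$ direction, and $G_i$ stays away from
$x=0$. On $\partial G_i$ we have $t\leq2^{-i}$, so the boundaries form a
locally finite family in $Z$.

We choose the constants to make the family transverse. On the open
subset of $Y^+\times(0,1)$ where $\psi_i>0$, put
$h_i=\log t-\log\psi_i(y)$. Then $\partial G_i=\{h_i=\log\lambda_i\}$.
Let $I$ be a nonempty finite set of positive integers. By Sard's
theorem, for almost every $(\lambda_i)_{i\in I}$ the point
$(\log\lambda_i)_{i\in I}$ is a regular value of the map
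$(h_i)_{i\in I}$, and also of its restriction to $\partial G_0$. There
are countably many sets $I$. So almost every sequence $(\lambda_i)$,
for the product of the uniform measures on $(\frac12,1)$, has this
property for all of them. For such a sequence the family
$\{G_i\}_{i\geq0}$ is transverse.

Let $\cV$ be the basis of $Z$ given by Proposition~\ref{pr:convex}, and
let $\cV_E$ consist of the nonempty intersections of its members with
$E\setminus Y=B^k\times D^l$. A set $S$ as in (ii) is a nonempty open
subset of $B^k\times D^l$, and its interior has the form
\[ \Int S=V_1\cap\cdots\cap V_r\cap G_0\cap G_{i_1}\cap\cdots\cap
   G_{i_s}. \]
This is homeomorphic to $\R^{k+l}$ by Proposition~\ref{pr:convex}.
\end{proof}

The next statement contains all three of our main theorems.

\begin{thm}\mbox{}\par
\label{th:main}
\begin{enumerate}[(a)]
\item Let $X$ be a manifold without boundary which has a handle
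decomposition, and let $\cW$ be a countable family of relatively compact
open sets. Then there is a countable Euclidean family $\cU$ in $X$ such
that every member of $\cU$ lies in a member of $\cW$, and every member
of $\cW$ is a union of members of $\cU$.
\item Let $X$ be a CW-complex, and let $\cW$ be a family of open sets
such that each closed cell meets only countably many of them. Then
there is a good family $\cU$ in $X$ related to $\cW$ in the same two
ways.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\emptyset=X_0\subseteq X_1\subseteq\cdots$ be the handle
decomposition in case (a), and let $X_m$ be the $(m-1)$-skeleton in case
(b). In both cases $X_m$ is obtained from $X_{m-1}$ by attaching blocks,
and $X$ is the colimit of the $X_m$.

We construct sets of indices
$\emptyset=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$, a member $W_i$ of
$\cW$ for each index $i$, and open sets $U_i^m\subseteq X_m\cap W_i$ of
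$X_m$ for $i\in\Lambda_m$. We maintain the condition that every compact
subset of $X_m$ meets only countably many of the $U_i^m$.

Suppose this has been done for $m-1$. Let $E$ be one of the blocks
attached next, with attaching map $f\colon Y\to X_{m-1}$. Only countably
many of the sets $f^{-1}(U_i^{m-1})$ are nonempty. Apply
Lemma~\ref{le:block} to these sets and to the preimages of the
corresponding $W_i$ in $E$. We obtain sets $R_i\subseteq E$, which we
take to be empty for the remaining indices, and a basis $\cV_E$. The
family at stage $m$ is defined as follows.
\begin{enumerate}[(1)]
\item For $i\in\Lambda_{m-1}$, let $U_i^m$ be the union of $U_i^{m-1}$
and the images of the sets $R_i$ from all of the new blocks.
\item For each new block $E$, and each pair $V\in\cV_E$ and $W\in\cW$
with $V\subseteq W$, introduce a new index $i$. Put $U_i^m=V$ and
$W_i=W$. We say that $i$ \emph{originates} in $E$.
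\end{enumerate}
In (1), the set $U_i^m$ meets $X_{m-1}$ in $U_i^{m-1}$, and its preimage
in each new block is $R_i$. So it is open in $X_m$, and it lies in $W_i$.

Only countably many indices originate in each block. In case (a) this
shows that there are countably many indices altogether. In case (b) a
compact set lies in a finite subcomplex $K$. If $U_i^m$ meets an open
cell in which $i$ does not originate, then it meets the image of the
attaching map of that cell. By induction on dimension, $U_i^m$ can meet
$K$ only if $i$ originates in a cell of $K$. So the countability
condition persists, and the construction continues.

Put $U_i=\bigcup_m U_i^m$ and $\cU=\{U_i\}$. The set $U_i\cap X_m$ is
$U_i^m$ if $i\in\Lambda_m$, and is empty otherwise. Hence $U_i$ is open
in $X$, and $U_i\subseteq W_i$. A point $p$ of a set $W\in\cW$ lies in
$E\setminus Y$ for some block $E$, and there is a $V\in\cV_E$ with
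$p\in V\subseteq W$. The index belonging to the pair $(V,W)$ then
satisfies $p\in U_i\subseteq W$. So $W$ is a union of members of $\cU$.

It remains to identify $U_I$ for a nonempty finite set $I$. Let $m_0$ be
the first stage at which $I\subseteq\Lambda_{m_0}$. Some index in $I$
originates at that stage, so $U_I^{m_0}$ is either empty or an
intersection of the kind described in Lemma~\ref{le:block}(ii). For
$m>m_0$, the set $U_I^m$ is obtained from $U_I^{m-1}$ by attaching, in
each new block, the region
\begin{equation}
\label{eq:roof}
 \{(y,t): 0\leq t<\varphi_I(y)\},
 \qquad \varphi_I=\min_{i\in I}\varphi_i .
\end{equation}
The function $\varphi_I$ is continuous, and it is positive exactly on
$f^{-1}(U_I^{m-1})$. In particular $U_I$ is empty if $U_I^{m_0}$ is.
Assume from now on that $U_I^{m_0}$ is nonempty, so that its interior is
a Euclidean space.

In case (a), put $O=f^{-1}(U_I^{m-1})\cap\Int Y$. Then $f(O)$ is open in
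$\partial X_{m-1}$, and $L=\Int U_I^{m-1}\cup f(O)$ is a manifold with
boundary $f(O)$. By (\ref{eq:int}), $\Int U_I^m$ is the union of $L$ and
the part of (\ref{eq:roof}) which lies over $O$.
Lemma~\ref{le:collar} gives $\Int U_I^m\cong\Int U_I^{m-1}$. Hence
$\Int U_I^m\cong\R^n$ for all $m\geq m_0$, where $n=\dim X$. Now $U_I$
is relatively compact and the blocks are locally finite, so $U_I=U_I^m$
for large $m$. Being open in $X$, this set contains no point of
$\partial X_m$. Therefore $U_I=\Int U_I^m\cong\R^n$.

In case (b), decreasing $t$ gives a strong deformation retraction of
$U_I^m$ onto $U_I^{m-1}$. Perform this deformation during the time
interval $[2^{-m},2^{-m+1}]$, for every $m>m_0$. The resulting homotopy
is continuous on each $U_I^m\times[0,1]$. Since $U_I$ is open in $X$ it
is the colimit of the $U_I^m$, and so the homotopy is continuous on
$U_I\times[0,1]$. Thus $U_I$ deformation retracts onto the contractible
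space $U_I^{m_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
By Theorem~\ref{th:handles} we may apply Theorem~\ref{th:main}(a), with
$\cW$ a countable basis of relatively compact open sets. The resulting
family $\cU$ is a basis. Let $\cB$ be the set of its nonempty finite
intersections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Choose a proper continuous function $\rho\colon M\to[0,\infty)$. For
each integer $m\geq0$, cover the compact set $\rho^{-1}[m,m+1]$ by
finitely many members of $\cB$, each lying in $\rho^{-1}(m-1,m+2)$ and
in a member of the given cover. Together these sets form the required
refinement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cw}]
CW-complexes are paracompact \cite{Mi}. For the first assertion, apply
Theorem~\ref{th:main}(b) with $\cW$ a locally finite open refinement of
the given cover. Each component of a locally finite complex is second
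countable. For the second assertion, work in one component at a time,
take $\cW$ to be a countable basis, and pass to nonempty finite
intersections.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications}
\label{se:app}

We record two constructions which are usually carried out with a
Riemannian metric and which now make sense for topological manifolds.
Throughout this section $M$ is a manifold without boundary, of dimension
$n\neq4$.

\subsection{Resolutions by Euclidean spaces}\mbox{}\par
Consider the site whose objects are the spaces $\R^m$, whose morphisms
are the continuous maps, and whose topology is given by open covers. The
manifold $M$ defines a presheaf on this site. In the smooth setting,
good covers provide the standard cofibrant resolution of such a presheaf
\cite{FSS}. We use the terminology of \cite{DHI}.

\begin{cor}
Let $\cU=\{U_a\}$ be a cover as in Theorem~\ref{th:cover}. Its \CCech
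complex is a cofibrant replacement for $M$ in the \CCech localization of
the projective model structure. If $F$ is an objectwise-fibrant
simplicial presheaf with \CCech descent, then
\[ \hMap(M,F)\simeq
   \holim_{[q]\in\Delta}\ \prod F(U_{a_0}\cap\cdots\cap U_{a_q}). \]
The product is over the tuples with nonempty intersection, and every
factor is isomorphic to $F(\R^n)$.
\end{cor}

\begin{proof}
The map $\coprod_a U_a\to M$ is a generalized cover, so its \CCech
complex maps to $M$ by a weak equivalence in the \CCech localization
\cite[Cor.~A.3]{DHI}. The nonempty intersections are representable. The
\CCech complex is therefore a split simplicial object which in each
degree is a coproduct of representables, and such an object is
projectively cofibrant \cite[Cor.~9.4]{D}. It is also the homotopy
colimit of its levels. Mapping into the fibrant object $F$ gives the
formula.
\end{proof}

\subsection{Weiss covers}\mbox{}\par
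A family of open sets is a \dfn{Weiss cover} of $M$ if every finite
subset of $M$ lies in one of its members. These are the covers used to
define factorization algebras \cite{CG}.

\begin{cor}
The manifold $M$ has a countable Weiss cover, closed under finite
intersections, all of whose members are finite disjoint unions of copies
of $\R^n$. The members contained in any given open set form a Weiss
cover of that set.
\end{cor}

\begin{proof}
Take all finite unions of pairwise disjoint members of the basis $\cB$
of Theorem~\ref{th:basis}, including the empty union. The intersection
of $\coprod_i U_i$ and $\coprod_j V_j$ is $\coprod_{i,j}(U_i\cap V_j)$,
which is again of this form. Finitely many points of an open set have
disjoint neighborhoods in $\cB$ inside that set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Dimension four}
\label{se:four}

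A $4$-manifold has a handle decomposition if and only if it is
smoothable \cite[Ch.~9]{FQ}. Connected noncompact $4$-manifolds are
smoothable \cite{Q}, \cite[Section 8.2]{FQ}, so the conclusions of
Theorems~\ref{th:cover} and~\ref{th:basis} hold for them. What remains
is the case of closed manifolds with no smooth structure. Here the
gluing theorem is still available, since it does not require the pieces
to be smooth.

\begin{prop}
\label{pr:four}
Let $M$ be a closed connected $4$-manifold.
\begin{enumerate}[(a)]
\item If $M$ is the union of a compact smoothable manifold and a compact
contractible manifold along their common boundary, then $M$ has a finite
good cover.
\item If $M$ is simply connected, then it has a finite good cover.
\item For all sufficiently large $r$, the manifold
$M\,\#\,r(S^2\times S^2)$ has a finite good cover.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), the smooth piece has a good cover by
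Corollary~\ref{co:compact}, and the contractible piece has a good cover
with one member. Their common boundary is a closed $3$-manifold, so it
has arbitrarily fine good covers. Using a collar, write $M$ as a double
mapping cylinder and apply Proposition~\ref{pr:glue}(a).

By Freedman's classification \cite[Thm.~1.5]{F},
\cite[Section 10.1]{FQ}, every closed simply connected $4$-manifold is
obtained by capping off a smooth handlebody with a compact contractible
manifold. So (b) follows from (a).

For (c), recall that a closed connected $4$-manifold with vanishing
Kirby--Siebenmann invariant becomes smoothable after connected sum with
enough copies of $S^2\times S^2$ \cite[Section 8.6]{FQ}. This settles
the case where the invariant of $M$ vanishes. Otherwise it applies to
$M\,\#\,E_8$, where $E_8$ denotes Freedman's manifold with that
intersection form. Then
\[ \bigl(M\,\#\,E_8\,\#\,r(S^2\times S^2)\bigr)\,\#\,\overline{E}_8 \]
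satisfies the hypothesis of (a) for large $r$. Finally,
$E_8\,\#\,\overline{E}_8\cong 8(S^2\times S^2)$ by the classification.
\end{proof}

Recall from \cite[Section 4]{DHI} that a hypercover has \dfn{height} at
most $h$ if it agrees with its $h$-coskeleton. The hypercovers of height
zero are the \CCech complexes. Thus Theorem~\ref{th:cover} gives
hypercovers of height zero by copies of $\R^n$ when $n\neq4$. In
dimension four one further step is always enough.

\begin{prop}
Every $4$-manifold without boundary has an open hypercover of height at
most one, all of whose nonempty summands are homeomorphic to $\R^4$.
\end{prop}

\begin{proof}
We may assume that $M$ is connected. Choose a point $p$ and an open
neighborhood $U_\infty\cong\R^4$ of $p$. The manifold $M\setminus\{p\}$
is smoothable, so it has a basis $\cB=\{U_a\}$ with the properties in
Theorem~\ref{th:basis}.

In degree zero take $U_\infty$ and all the $U_a$. In degree one, use the
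single set $U_a\cap U_b$ over the pair $(a,b)$, and the single set
$U_\infty$ over $(\infty,\infty)$. Over $(a,\infty)$ and $(\infty,a)$,
use all members of $\cB$ contained in $U_a\cap U_\infty$. This is a
$1$-truncated hypercover, and we take its coskeleton.

A summand in degree $q\geq1$ is specified by $q+1$ vertices together
with a summand of degree one for each pair of them, and it is the
intersection of these summands of degree one. If every vertex is
$\infty$, the result is $U_\infty$. Otherwise some of the sets being
intersected come from $\cB$, and if the vertex $\infty$ occurs then at
least one of those lies in $U_\infty$. The copies of $U_\infty$ can
therefore be omitted, and the intersection is empty or belongs to $\cB$.
\end{proof}

\begin{remark}
We do not know whether every closed $4$-manifold has a good cover. Nor
do we know whether the covers in Proposition~\ref{pr:four} can be chosen
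to be Euclidean, even for the manifold $E_8$.
\end{remark}

\end{document}
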